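\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\PG}{\mathsf{PG}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\CH}{CH}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Higgledy-piggledy subspaces over~non-closed~fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $h$ be the least number of $k$-subspaces of $\PG(d,\F)$ in
higgledy-piggledy arrangement, where $\F$ is infinite, and put $r=k+1$,
$s=d-k$. Fancsali and Sziklai proved that
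$\sum_{j=1}^r\lceil s/j\rceil<h\le rs+1$, and that the upper bound is exact
over algebraically closed fields. They asked for the truth over other fields.

Over every number field and every function field we construct $r$-uniform
strong $(s,A)$ subspace designs with $A=\frac12(rs+r+s-\gcd(r,s))$, about half
of the previous value $rs$. For lines this settles the question over these
fields in every dimension: $h=d+\lfloor d/2\rfloor$.

For $2\le r\le s$ we show that $h=O(s\log^2r)$ over the field of rational
functions in infinitely many variables. Hence the general lower bound is best
possible up to a factor $O(\log r)$. Over the reals we raise the lower bound
to $\Omega(s\log^2r)$, and for a class of non-closed fields we prove that $h$
exceeds the mod~$2$ cup-length of the Grassmannian by exactly one. The case of
finite fields stays open.
\end{abstract}

\section{Introduction}

H\'eger, Patk\'os and Tak\'ats~\cite{HPT} looked for a few lines whose points
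suffice to span every hyperplane of a projective space. Fancsali and Sziklai
studied such lines in~\cite{FS1} and passed to subspaces of any dimension
in~\cite{FS2}. The second paper closes by asking whether its construction can
be beaten when the field is not algebraically closed, and what the tight lower
bound is there. These two questions are the subject of this article.

As in~\cite{FS2}, \emph{dimension} is projective and \emph{rank} is linear.
Throughout, $r$ and $s$ are positive integers, $m=r+s$, $d=m-1$ and $k=r-1$.
The field $\F$ is infinite unless we say otherwise.

\subsection{Higgledy-piggledy subspaces}

\begin{definition}[Higgledy-piggledy arrangement]
A set of $k$-subspaces of $\PG(d,\F)$ is in \emph{higgledy-piggledy
arrangement} if every subspace of co-dimension $k$ is spanned by the points it
shares with their union. We write $h_\F(r,s)$ for the least size of such a set.
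\end{definition}

\begin{definition}[Transversal]
A \emph{transversal} of a family of rank $r$ subspaces of $\F^m$ is a subspace
of rank $s$ that meets every member non-trivially.
\end{definition}

A finite family is in higgledy-piggledy arrangement if and only if it has no
transversal \cite[Subsection~1.1]{FS2}. We use this criterion only. Passing to
annihilators shows that $h_\F(r,s)=h_\F(s,r)$.

\subsection{Uniform subspace designs}

\begin{definition}[Subspace designs \cite{GK,FS2}]
A family $\{H_i\}$ of rank $r$ subspaces of $\F^m$ is an \emph{$r$-uniform weak
$(s,A)$ subspace design} if no subspace $W$ of rank $s$ meets more than $A$
members non-trivially. It is a \emph{strong} one if
$\sum_i\rank(H_i\cap W)\le A$ for every such $W$.
\end{definition}

Any $A+1$ members of such a design have no transversal. So a design with more
than $A$ members gives $h_\F(r,s)\le A+1$.

\subsection{Known bounds}

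\begin{theorem}[Fancsali and Sziklai \cite{FS2}]\label{thm:FS}
Over every infinite field,
\[
1+\sum_{j=1}^{r}\Big\lceil\frac sj\Big\rceil\le h_\F(r,s)\le rs+1 .
\]
If $\F$ is algebraically closed, then $h_\F(r,s)=rs+1$.
\end{theorem}

For $2\le r\le s$ the left side has order $s\log r$, so the gap is wide. For
lines the two bounds are $d+\lfloor d/2\rfloor$ and $2d-1$.

Later work has mostly concerned finite fields. There the lower bound is
attained by six lines of $\PG(4,q)$~\cite{Den}, by seven lines of
$\PG(5,q)$~\cite{BCMP} and by seven planes of $\PG(5,q)$~\cite{DDV}. Lia and
Van de Voorde~\cite{LV} found $2d-2$ lines in a spread when $d$ is odd and $q$
is large. Brakensiek, Chen, Dhar and Zhang~\cite{BCDZ} extended the lower bound
over algebraically closed fields to more general designs. The explicit designs
over small fields in \cite{GRSZ,CDG} aim at the parameter $A=O(rs)$. To our
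knowledge, no earlier construction over any field saves a positive proportion
of $rs$ as $d$ grows.

Sections~\ref{sec:val} and~\ref{sec:con} give such a construction over fields
with a discrete valuation (Theorem~\ref{thm:design}). It is optimal for lines
(Corollary~\ref{cor:lines}). Section~\ref{sec:gen} shows that generic subspaces
do much better when $r$ is large (Theorem~\ref{thm:generic}), and it improves
the lower bound over the reals (Theorem~\ref{thm:lower}).

\section{Pl\"ucker coordinates over valued fields}\label{sec:val}

In this section and the next, $v$ is a discrete valuation of $\F$ with
$v(\F^*)=\mathbb{Z}$. We fix $\pi\in\F$ with $v(\pi)=1$ and put
$\pp=\{x\in\F: v(x)\ge1\}$. Both lemmas below are instances of standard
arguments, on Newton polygons and on basis exchange respectively.

\subsection{Roots of polynomials}

For a nonzero polynomial $f=\sum f_nX^n\in\F[X]$ let
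\[
w(f)=\min_n\Big(v(f_n)+\frac nm\Big),
\]
and let $\nu(f)$ be the least $n$ attaining this minimum. Put $w(0)=\infty$.
Adding a polynomial $g$ with $w(g)>w(f)$ changes neither $w(f)$ nor $\nu(f)$.

\begin{lemma}\label{lem:roots}
A nonzero polynomial $f$ has at most $\nu(f)$ roots in $\pp$, counted with
multiplicity.
\end{lemma}
\begin{proof}
Let $f,g\ne0$. Every term $f_ig_jX^{i+j}$ of $fg$ has $w$-value at least
$w(f)+w(g)$, with strict inequality if $i<\nu(f)$ or $j<\nu(g)$. Among the
terms with $i+j\le\nu(f)+\nu(g)$, equality therefore holds only for
$(i,j)=(\nu(f),\nu(g))$. Hence $\nu(fg)=\nu(f)+\nu(g)$. For $x\in\pp$ we have
$v(x)>1/m$, so $\nu(X-x)=1$. The claim follows.
\end{proof}

\subsection{The dominant coordinate}

Index the coordinates of $\F^m$ by $0,\dots,m-1$. The letters $I,J$ denote
$r$-element sets of indices, and $\Sigma I$ is the sum of the elements of $I$.
For an $m\times r$ matrix $U$, let $U_I$ be the minor on the rows in $I$.

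\begin{lemma}\label{lem:dominant}
If $U$ has rank $r$, then exactly one set $I$ minimizes $v(U_I)+\Sigma I/m$.
\end{lemma}
\begin{proof}
Let $I$ be a minimizer. Multiplying $U$ on the right by an invertible matrix
scales all minors by the same constant. So we may assume that the rows in $I$
form the identity matrix, and we index the columns by $I$. For $j\notin I$ and
$i\in I$, the entry $u_{ji}$ equals $\pm U_{I\cup\{j\}\setminus\{i\}}$.
Minimality gives
\[
v(u_{ji})\ge\frac{i-j}{m}.
\]
The right side is not an integer, so the inequality is strict. For $J\ne I$,
the minor $U_J$ is, up to sign, the determinant of the entries $u_{ji}$ with
$j\in J\setminus I$ and $i\in I\setminus J$. Thus
$v(U_J)>(\Sigma I-\Sigma J)/m$.
\end{proof}

\section{Construction based on shifted moment curves}\label{sec:con}

Our subspaces are spanned by $r$ weighted copies of the moment curve, with the
exponents shifted cyclically. As in Guruswami and Kopparty~\cite{GK}, the
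intersections with a given subspace are counted by the roots of a determinant.
The saving comes from counting only the roots in $\pp$, rather than bounding
the degree.

\subsection{Matchings on a cycle}

For $a\in\mathbb{Z}$ put $\rho_a=\lfloor am/r\rfloor$, so that
$\rho_{a+r}=\rho_a+m$. Let $\delta(a,j)\in\{0,\dots,m-1\}$ be the residue of
$j-\rho_a$ modulo $m$. The \emph{cost} of a bijection
$\tau:\{0,\dots,r-1\}\to I$ is $\sum_a\delta(a,\tau(a))$. Let $D(I)$ be the
least cost of such a bijection, and put
\[
A(r,s)=\sum_{i=1}^{r}\Big\lceil\frac{is}{r}\Big\rceil
=\frac{rs+r+s-\gcd(r,s)}{2}.
\]
To check the second equality, note that for $0<i<r$ the terms $i$ and $r-i$
add up to $s+1$, except for the $\gcd(r,s)-1$ values of $i$ with $r\mid is$,
where they add up to $s$. Note also that $A(r,s)<rs$ whenever $r,s\ge2$.

\begin{lemma}\label{lem:match}
$D(I)\le A(r,s)$ for every $I$.
\end{lemma}
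\begin{proof}
Write $I=\{j_0<\dots<j_{r-1}\}$, and define $j_a$ for all integers $a$ by
$j_{a+r}=j_a+m$. By periodicity there is a least integer $\kappa$ such that
$j_{a+\kappa}\ge\rho_a$ for all $a$. By minimality, $j_{b+\kappa-1}<\rho_b$ for
some $b$. Since the $j_a$ increase strictly,
\[
j_{b+\kappa-i}\le\rho_b-i\qquad(1\le i\le r).
\]
For $1\le i\le r$, send $b-i$ modulo $r$ to $j_{b+\kappa-i}$ modulo $m$. This
defines a bijection onto $I$. The difference $j_{b+\kappa-i}-\rho_{b-i}$ is
non-negative, so it is at least its residue modulo $m$. Hence the $i$-th pair
costs at most
\[
\rho_b-\rho_{b-i}-i\le\Big\lceil\frac{im}{r}\Big\rceil-i
=\Big\lceil\frac{is}{r}\Big\rceil.\qedhere
\]
\end{proof}

\subsection{The subspace design}

Given $c_{aj}\in\F$ with $v(c_{aj})\ge0$, let $E(X)$ be the $r\times m$ matrix
with entries
\[
E_{aj}(X)=c_{aj}\,\pi^{(j-\rho_a-\delta(a,j))/m}\,X^{\delta(a,j)}
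\qquad(0\le a<r,\ 0\le j<m).
\]
The exponent of $\pi$ is $0$ or $-1$. Let $E_I(X)$ be the minor on the columns
in $I$, and let $I_0=\{\rho_0,\dots,\rho_{r-1}\}$.

\begin{lemma}\label{lem:minors}
If the residue field has more than $\binom{m-1}{r-1}$ elements, then the
$c_{aj}$ can be chosen so that, for every $I$,
\[
w(E_I)=\frac{\Sigma I-\Sigma I_0}{m}\qquad\text{and}\qquad\nu(E_I)=D(I).
\]
\end{lemma}
\begin{proof}
A bijection $\tau$ of cost $n$ contributes to $E_I$ the term
\[
\pm\Big(\prod_a c_{a,\tau(a)}\Big)\,\pi^{(\Sigma I-\Sigma I_0-n)/m}X^n ,
\]
whose $w$-value is at least $(\Sigma I-\Sigma I_0)/m$. Let $C_I$ be the sum of
the signed products $\pm\prod_a c_{a,\tau(a)}$ over the bijections of cost
$D(I)$. Both assertions hold as soon as $v(C_I)=0$.

Regard the $c_{aj}$ as variables. Distinct bijections give distinct monomials,
so $C_I$ is a nonzero multilinear polynomial over the residue field. It
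involves $c_{aj}$ only if $j\in I$. Thus $\prod_IC_I$ is nonzero and has degree
at most $\binom{m-1}{r-1}$ in each variable. It therefore takes a nonzero value
at some point over the residue field. Lift that point to $\F$.
\end{proof}

\begin{theorem}[Designs over valued fields]\label{thm:design}
Suppose that $\F$ has a discrete valuation whose residue field has more than
$\binom{m-1}{r-1}$ elements. Then $\F^m$ contains an infinite $r$-uniform
strong $(s,A(r,s))$ subspace design. In particular,
\[
h_\F(r,s)\le\frac{rs+r+s-\gcd(r,s)}{2}+1 .
\]
\end{theorem}
\begin{proof}
Choose the $c_{aj}$ by Lemma~\ref{lem:minors}. For $x\in\pp$ let $H(x)$ be the
row space of $E(x)$. Since $D(I_0)=0$, Lemma~\ref{lem:roots} shows that
$E_{I_0}$ has no root in $\pp$. So every $H(x)$ has rank $r$.

Let $W$ be a subspace of rank $s$. Write $W=\{y\in\F^m:yU=0\}$, where $U$ is an
$m\times r$ matrix of rank $r$. By the Cauchy--Binet formula,
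\[
f(X):=\det\big(E(X)U\big)=\sum_I U_I\,E_I(X).
\]
The term indexed by $I$ has $w$-value $v(U_I)+(\Sigma I-\Sigma I_0)/m$. By
Lemma~\ref{lem:dominant}, a single set $I$ attains the least value. Hence
$f\ne0$ and $\nu(f)=\nu(E_I)=D(I)\le A(r,s)$.

For $x\in\pp$, the number $n=\rank(H(x)\cap W)$ is the corank of $E(x)U$. After
constant invertible row operations, $n$ rows of $E(X)U$ vanish at $x$. So
$(X-x)^n$ divides $f$, and Lemma~\ref{lem:roots} gives
\[
\sum_{x\in\pp}\rank(H(x)\cap W)\le A(r,s).
\]
This also shows that no subspace occurs as $H(x)$ for more than $A(r,s)$ values
of $x$. As $\pp$ is infinite, the family has infinitely many distinct members.
\end{proof}

By a \emph{function field} we mean a finite extension of $\K(t)$, where $\K$ is
any field. The $p$-adic valuations of $\Q$, and the valuations of $\K(t)$ given
by irreducible polynomials, have arbitrarily large residue fields. They extend
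to discrete valuations of finite extensions. So Theorem~\ref{thm:design}
applies, for all $r$ and $s$, to every number field and every function field.
These include all infinite finitely generated fields.

\subsection{Higgledy-piggledy lines}

\begin{corollary}[Tight bound for lines]\label{cor:lines}
Let $\F$ be a number field, a function field, or any field with a discrete
valuation whose residue field has more than $d$ elements. For every $d\ge2$,
the least number of lines of $\PG(d,\F)$ in higgledy-piggledy arrangement is
exactly
\[
d+\Big\lfloor\frac d2\Big\rfloor .
\]
The same holds for subspaces of co-dimension two.
\end{corollary}
\begin{proof}
Here $r=2$ and $s=d-1$. We have $A(2,s)=\lceil s/2\rceil+s$, which is the sum
in Theorem~\ref{thm:FS}. Also $\lceil s/2\rceil+s+1=d+\lfloor d/2\rfloor$. The
last statement follows by duality.
\end{proof}

The two bounds also meet for planes of $\PG(5,\F)$, where both equal $7$.

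\begin{remark}
Over $\Q$ the lines can be written down. Take a prime $p>d+1$ and put
$u=\lfloor(d+1)/2\rfloor$. Join the point $(1,x,\dots,x^d)$ to the point with
coordinates
\[
y_j=\begin{cases}(j+1)\,x^{d+1+j-u}/p&\text{if }0\le j<u,\\
(j+1)\,x^{j-u}&\text{if }u\le j\le d.\end{cases}
\]
This is the choice $c_{0j}=1$, $c_{1j}=j+1$. For $I=\{j,j'\}$, the number $C_I$
is $j+1$, $j'+1$ or $j-j'$ up to sign, so it is a $p$-adic unit. Thus any
$d+\lfloor d/2\rfloor$ distinct integer multiples $x$ of $p$ give lines in
higgledy-piggledy arrangement.
\end{remark}

\section{Generic subspaces}\label{sec:gen}

We now study the parity of the degrees of field extensions over which a
transversal exists. The method is classical: it underlies Behrend's work on
real bilinear equations (see \cite[Chapter~13]{Ful}), and the usual computation
of the degrees of points on a generic hypersurface. For transversals, the
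relevant invariant turns out to be a cup-length.

\subsection{The cup-length of the Grassmannian}

Let $\Lambda_r$ be the ring of symmetric polynomials in $x_1,\dots,x_r$ over
$\F_2$. Write $e_a$ for the elementary symmetric polynomials and $S_\lambda$
for the Schur polynomials. The $S_\lambda$ with $\lambda_1>s$ span an ideal.
Let $R(r,s)$ be the quotient by it.

\begin{definition}[Cup-length]
We denote by $\ell(r,s)$ the largest $N$ such that some product of $N$
homogeneous elements of positive degree is nonzero in $R(r,s)$. Equivalently,
some product $e_{a_1}\cdots e_{a_N}$ with $1\le a_i\le r$ is nonzero.
\end{definition}

This is the mod~$2$ cup-length of the real Grassmannian, which Hiller~\cite{Hil}
and Stong~\cite{Sto} computed for small $r$. We need its order of magnitude for
all $r$, for which we know no reference. Put $\Delta=\det(x_i^{r-j})$.

\begin{lemma}\label{lem:zero}
A polynomial $f\in\Lambda_r$ vanishes in $R(r,s)$ if and only if every monomial
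of $f\Delta$ is divisible by some $x_i^m$.
\end{lemma}
\begin{proof}
The polynomials $S_\lambda\Delta=\det(x_i^{\lambda_j+r-j})$ have no monomials
in common. In each monomial of $S_\lambda\Delta$ the largest exponent is
$\lambda_1+r-1$, and this is at least $m$ exactly when $\lambda_1>s$.
\end{proof}

Write $e_j[b]$ for $e_j(x_1^b,\dots,x_r^b)$. In $\Lambda_r$ we have
$e_j[b]^2=e_j[2b]$. The generators in the next proof are suggested by the
$2$-typical decomposition of Witt vectors.

\begin{lemma}\label{lem:cupupper}
$\ell(r,s)+1\le m\,(1+\log_2r)(2+\ln r)$.
\end{lemma}
\begin{proof}
For $1\le a\le r$ write $a=jb$, with $j$ a power of two and $b=b_a$ odd. Put
$g_a=e_j[b]$. Over the integers, $g_a$ is symmetric and homogeneous of degree
$a$, so
\[
g_a=\alpha e_a+\Phi(e_1,\dots,e_{a-1}),
\]
where $\alpha$ is an integer and $\Phi$ has no constant term. Let
$x_1,\dots,x_a$ be the complex $a$-th roots of unity, and let the other
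variables be $0$. Then $e_1=\dots=e_{a-1}=0$ and $e_a=\pm1$. Moreover
$\prod_i(1-x_i^bT)=(1-T^j)^b$, so $g_a=\pm b$. Hence $\alpha$ is odd. By
induction on $a$, the elements $g_1,\dots,g_r$ generate the ideal
$(e_1,\dots,e_r)$ of $\Lambda_r$.

Let $n_a$ be the least power of two with $n_ab_a\ge m$. Since $b_a<m$, we have
$n_a<2m/b_a$. By Lemma~\ref{lem:zero}, $g_a^{n_a}=e_j[n_ab_a]$ vanishes in
$R(r,s)$. So every product of more than $\sum_a(n_a-1)$ of the generators
vanishes. Each odd $b$ occurs as $b_a$ at most $1+\log_2r$ times, and therefore
\[
\ell(r,s)+1\le\sum_{a=1}^r\frac{2m}{b_a}
\le2m(1+\log_2r)\sum_{\substack{b\le r\\ b\text{ odd}}}\frac1b
\le2m(1+\log_2r)\Big(1+\frac{\ln r}{2}\Big).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cuplower}
Let $2\le r\le s$ and $L=\lfloor(\log_2r-1)/3\rfloor$. Then
$\ell(r,s)\ge\max\{s,\,L(L+1)s/4\}$.
\end{lemma}
\begin{proof}
The product $e_r^s=S_{(s,\dots,s)}$ is nonzero, so $\ell(r,s)\ge s$. Assume
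$L\ge1$ and put $r'=2^{2L+1}\le r$. Setting $x_i=0$ for $i>r'$ gives a graded
surjection $R(r,s)\to R(r',s)$. It is thus enough to bound $\ell(r',s)$, and we
work with $r'$ variables from now on.

Let $2^t\le s<2^{t+1}$ and $n=2^{t-L}$. From $2^{3L+1}\le r\le s$ we get
$n\ge r'$. Consider
\[
g=\prod_{i=0}^{L}\ \prod_{j=1}^{2^L-1}e_{2^i}[j].
\]
Take a monomial $x^\mu$ in which each exponent $j=1,\dots,2^L-1$ is carried by
exactly $2^{L+1}-1$ variables, and the other exponents are $0$. There are enough
variables for this. It can arise in $g$ only if the factors use pairwise
disjoint sets of variables. Its coefficient is therefore a power of
$\prod_{i=0}^L\binom{2^{i+1}-1}{2^i}$, which is odd.

We have $g^n=g(x_1^n,\dots,x_{r'}^n)$, and all exponents in $\Delta$ are less
than $r'\le n$. So there is no cancellation in $g^n\Delta$. All exponents in
the product of $x^{n\mu}$ with a monomial of $\Delta$ are less than
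$n2^L\le s$. By Lemma~\ref{lem:zero}, $g^n$ is nonzero in $R(r',s)$.

If $j=2^\epsilon b$ with $b$ odd, then $e_{2^i}[j]=e_{2^i}[b]^{2^\epsilon}$.
The numbers $2^\epsilon$ for $1\le j<2^L$ add up to $L2^{L-1}$. Hence $g^n$ is a
product of
\[
n(L+1)L2^{L-1}=L(L+1)2^{t-1}\ge L(L+1)s/4
\]
homogeneous elements of positive degree.
\end{proof}

Together the two lemmas give $\ell(r,s)=\Theta(s\log^2r)$, uniformly for
$2\le r\le s$.

\subsection{The incidence variety}

Fix a ground field. Let $\G$ be the Grassmannian of rank $s$ subspaces of the
$m$-space, and let $\mathcal{Q}$ be its universal quotient bundle, of rank $r$.
We use the following facts on Chow groups from Fulton~\cite{Ful}.
\begin{itemize}
\item[(F1)] The ring $\CH(\G)$ is generated by the classes $c_a(\mathcal{Q})$.
Modulo $2$ it is $R(r,s)$, with $c_a(\mathcal{Q})$ corresponding to $e_a$, and
its degree pairing is perfect (Section~14.7).
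\item[(F2)] Pull-back to a vector bundle is an isomorphism of Chow groups. The
Chow group of $Y\times\mathbb{P}^{r-1}$ is the direct sum of the groups
$\xi^j\CH(Y)$, $0\le j<r$, where $\xi$ is the hyperplane class (Theorem~3.3).
\item[(F3)] The top Chern class of a vector bundle on a variety is the
push-forward of a class on the zero scheme of any given section. If the section
is regular, this is the class of the zero scheme itself (Proposition~14.1).
\end{itemize}

For $N\ge1$ put $P=\G\times(\mathbb{P}^{r-1})^N$. Let $\mathcal{L}_i$ be the
tautological line bundle of the $i$-th projective space, and $\xi_i$ its
hyperplane class. The bundle
\[
\mathcal{E}=\bigoplus_{i=1}^N\mathrm{Hom}(\mathcal{L}_i,\mathcal{Q})
\]
has rank $rN$. An $N$-tuple of $m\times r$ matrices $\phi_i$ defines a section
of $\mathcal{E}$. It vanishes at $(W,\langle y_1\rangle,\dots,\langle
y_N\rangle)$ exactly when $\phi_iy_i\in W$ for all $i$. Suppose that each
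$\phi_i$ has rank $r$, with column space $H_i$. Then the zero scheme has a point
over a given field if and only if $H_1,\dots,H_N$ have a transversal over that
field.

\begin{lemma}\label{lem:parity}
There is a class $\alpha\in\CH_{rN}(P)$ with
$\deg(c_{rN}(\mathcal{E})\cdot\alpha)$ odd if and only if $N\le\ell(r,s)$.
\end{lemma}
\begin{proof}
By (F2), $\alpha$ is a sum of classes $\gamma\prod_i\xi_i^{a_i-1}$ with
$\gamma\in\CH(\G)$ and $1\le a_i\le r$. We have
\[
c_{rN}(\mathcal{E})=\prod_{i=1}^N\ \sum_{a=0}^rc_a(\mathcal{Q})\,\xi_i^{r-a}.
\]
Pushing forward to $\G$ extracts the coefficient of $\prod_i\xi_i^{r-1}$, so
\[
\deg\Big(c_{rN}(\mathcal{E})\cdot\gamma\prod_i\xi_i^{a_i-1}\Big)
=\deg\big(\gamma\cdot c_{a_1}(\mathcal{Q})\cdots c_{a_N}(\mathcal{Q})\big).
\]
By (F1), this is odd for some $\gamma$ exactly when $e_{a_1}\cdots e_{a_N}$ is
nonzero in $R(r,s)$.
\end{proof}

\subsection{Upper bound over rational function fields}

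Call an algebraic field extension \emph{odd} if all its finite subextensions
have odd degree. The trivial extension is odd.

\begin{theorem}[Generic subspaces]\label{thm:generic}
Let $\K$ be any field, and let $\F$ be $\K(t_1,t_2,\dots)$ or an odd extension
of it. Then $\F^m$ contains an infinite $r$-uniform weak $(s,\ell(r,s))$
subspace design. In particular,
\[
h_\F(r,s)\le\ell(r,s)+1\le(r+s)(1+\log_2r)(2+\ln r).
\]
\end{theorem}
\begin{proof}
Distribute the variables among the entries of $m\times r$ matrices
$\phi_1,\phi_2,\dots$, using each variable once. Their column spaces $H_i$ have
rank $r$. Put $N=\ell(r,s)+1$. We show that $H_1,\dots,H_N$ have no transversal
over $\F$; the same proof applies to any $N$ of the $H_i$. Adjoin the variables
of the other matrices to $\K$, and take the resulting field as ground field.
Then $\F$ is an odd extension of the function field of the affine space $B$ of
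all $N$-tuples of $m\times r$ matrices.

Let $\mathcal{X}\subset B\times P$ be defined by the conditions
$\phi_iy_i\in W$. Over each point of $P$ these are $rN$ independent linear
equations on $B$. So $\mathcal{X}$ is a vector bundle over $P$, of rank
$\dim B-rN$. Moreover, over every subvariety of $P$ it is the zero scheme of a
regular section of the pull-back of $\mathcal{E}$.

A transversal over $\F$ gives an $\F$-point of the generic fibre of
$\mathcal{X}\to B$. The image of this point is a closed point of that fibre, of
odd degree $n$. Let $\Gamma\subset\mathcal{X}$ be its closure. Then
$\dim\Gamma=\dim B$, and the proper map $B\times P\to B$ pushes $[\Gamma]$
forward to $n[B]$.

By (F2), the class $[\Gamma]$ on $\mathcal{X}$ is the pull-back of some
$\alpha\in\CH_{rN}(P)$. By (F3), its image on $B\times P$ is the pull-back of
the zero-cycle class $c_{rN}(\mathcal{E})\cdot\alpha$. Pushing forward to $B$,
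where $\CH_{\dim B}(B)=\mathbb{Z}\,[B]$, we obtain
\[
n=\deg(c_{rN}(\mathcal{E})\cdot\alpha).
\]
This is even by Lemma~\ref{lem:parity}, a contradiction. The last inequality of
the theorem is Lemma~\ref{lem:cupupper}.
\end{proof}

For fixed $r$ and $s$, the proof needs only $(\ell(r,s)+1)rm$ variables to give
the bound on $h_\F(r,s)$.

\subsection{Lower bound over fields without odd extensions}

\begin{theorem}[Lower bound]\label{thm:lower}
Suppose that $\F$ has no finite extension of odd degree greater than one. Then
$h_\F(r,s)\ge\ell(r,s)+1$. In particular, $h_{\mathbb{R}}(r,s)=\Omega(s\log^2r)$
for $2\le r\le s$.
\end{theorem}
\begin{proof}
Let $H_1,\dots,H_N$ be subspaces of rank $r$, with $N\le\ell(r,s)$. Write them
as column spaces, and let $Z$ be the zero scheme of the corresponding section
of $\mathcal{E}$. By (F3), $c_{rN}(\mathcal{E})$ is the push-forward of a class
on $Z$. The class $\alpha$ of Lemma~\ref{lem:parity} is a polynomial in Chern
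classes, so we may apply it to this class on $Z$. The result is a zero-cycle of
odd degree on $Z$. Some closed point of $Z$ then has odd degree, and by
hypothesis it is rational. It gives a transversal. The last statement follows
from Lemma~\ref{lem:cuplower}.
\end{proof}

\begin{remark}
Over $\mathbb{R}$, the inequality $h_\F(r,s)\ge\ell(r,s)+1$ is also the
Lusternik--Schnirelmann bound, since the complements of each $H_i$ form an open
cell. For $r=2$ the degree of $\G$ is the $s$-th Catalan number, which is odd
when $d=s+1$ is a power of two. In those dimensions $2d-1$ lines are needed over
$\mathbb{R}$, while $3d/2$ suffice over $\Q$.
\end{remark}

\begin{corollary}[Exact value]\label{cor:exact}
Let $\F$ be a maximal odd extension of $\K(t_1,t_2,\dots)$ inside an algebraic
closure. Then $h_\F(r,s)=\ell(r,s)+1$ for all $r$ and $s$.
\end{corollary}
\begin{proof}
Such a field exists by Zorn's lemma. Let $\theta$ have odd degree over $\F$.
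Every finite subextension of $\F(\theta)$ lies in some $\F_1(\theta)$, where
$\F_1$ is a finite subextension of $\F$ containing the coefficients of the
minimal polynomial of $\theta$. Such a field $\F_1(\theta)$ has odd degree over
$\K(t_1,t_2,\dots)$. So $\F(\theta)$ is an odd extension, and $\theta\in\F$ by
maximality. Thus Theorems~\ref{thm:generic} and~\ref{thm:lower} both apply.
\end{proof}

\section*{Summary}

Let $2\le r\le s$. The least number of projective $(r-1)$-subspaces of
$\PG(r+s-1,\F)$ in higgledy-piggledy arrangement is
\begin{itemize}
\item exactly $s+\lceil s/2\rceil+1$ for $r=2$, over every number field and
every function field;
\item at most $\frac12(rs+r+s-\gcd(r,s))+1$ for all $r$, over the same fields;
\item $O(s\log^2r)$ over $\K(t_1,t_2,\dots)$, for every field $\K$;
\item $\Omega(s\log^2r)$ over the reals;
\item exactly $\ell(r,s)+1=\Theta(s\log^2r)$ over the fields of
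Corollary~\ref{cor:exact}.
\end{itemize}
So the lower bound of Fancsali and Sziklai, as a statement about all infinite
fields, is exact for lines. In general it cannot be raised by more than a factor
$O(\log r)$.

\subsection*{Some open questions}

We have not been able to remove this last logarithmic factor. Is there a field
over which $h_\F(r,s)=O(s\log r)$? By Lemmas~\ref{lem:cuplower}
and~\ref{lem:parity}, the parity argument cannot show it. Over $\Q$ the gap for
large $r$ is much wider, and we do not know whether $h_\Q(r,s)=o(rs)$. The first
undecided value is $h_\Q(3,4)$, which is $9$ or $10$.

Neither construction works over a finite field, since one needs a non-trivial
valuation and the other needs transcendental elements. For large $q$, we do not
know whether the least number of higgledy-piggledy lines in $\PG(d,q)$ grows
like $3d/2$, like $2d$, or at some rate in between.

\end{document}
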